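# A short proof of global solvability for the Wick-stochastic Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaligotla and Lototsky proved that the Burgers equation with Wick nonlinearity and multiplicative Gaussian noise has a unique global solution in the Kondratiev space. They bound each chaos coefficient by solving a multi-index recursion in terms of Catalan numbers. We add up the coefficient estimates instead. This gives one scalar inequality, which a one-line induction settles. The deterministic input reduces to one Picard lemma and one energy estimate, both proved here. The proof treats the line and the circle together and needs fewer hypotheses than the original.

## 1. The theorem

Let $G=\mathbb R$ or $G=S^1$, and let $0<T<\infty$. Let $H^s$ be the complex Sobolev space on $G$ with norm $\|v\|_s=\|(1-\partial_x^2)^{s/2}v\|_{L_2(G)}$. Put
$$
Y=L_2(0,T;H^0),\qquad X=C([0,T];H^1)\cap L_2(0,T;H^2),
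$$
$$
\|v\|_X^2=\sup_{0\le t\le T}\|v(t)\|_1^2+\int_0^T\|v(t)\|_2^2\,dt .
$$

**Chaos spaces.** Multi-indices $\alpha,\beta,\gamma$ are finitely supported sequences of nonnegative integers. We write $|\alpha|=\sum_k\alpha_k$ and $z^\alpha=\prod_k z_k^{\alpha_k}$, and $e_k$ is the $k$-th unit multi-index. Fix weights $q_k>1$ with $\sum_kq_k^{-\sigma}<\infty$ for some $\sigma>0$. Then
$$
\sum_\alpha q^{-\sigma\alpha}=\prod_k(1-q_k^{-\sigma})^{-1}<\infty. \tag{1}
$$

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables. Let $\mathbf H_\alpha=\prod_k\mathrm H_{\alpha_k}(\xi_k)$, where $\mathrm H_j$ is the monic Hermite polynomial of degree $j$. For a Hilbert space $V$, the space $(\mathcal S)_{-1,-\ell}(V)$ consists of the formal series $\Phi=\sum_\alpha\Phi_\alpha\mathbf H_\alpha$ with
$$
\|\Phi\|_{-1,-\ell;V}^2=\sum_\alpha q^{-\ell\alpha}\|\Phi_\alpha\|_V^2<\infty .
$$
This is the norm of [KL] written in the unnormalized Hermite basis, in which the factorials cancel. The union of these spaces over $\ell$ is $(\mathcal S)_{-1}(V)$.

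The generalized expectation of $\Phi$ is $\mathbb E\Phi=\Phi_0$, and its $S$-transform is $\tilde\Phi(z)=\sum_\alpha\Phi_\alpha z^\alpha$. The Wick product $\diamond$ corresponds to multiplication of $S$-transforms.

**The equation.** With $M_k=a_k(t,x)\partial_x^2+b_k(t,x)\partial_x+c_k(t,x)$, consider
$$
u_t+u\diamond u_x=u_{xx}+f+\sum_{k\ge1}(M_ku+g_k)\diamond\xi_k,\qquad u(0)=\varphi. \tag{2}
$$
The standing assumptions of [KL] are that $a_k,b_k,c_k,f,g_k$ are nonrandom and measurable and that, for some $r>0$,
$$
f\in Y,\qquad \sup|a_k|+\sup|b_k|+\sup|c_k|+\|g_k\|_Y\le q_k^r. \tag{3}
$$

Let $\mathbb K_p(R)=\{z:\sum_\alpha q^{p\alpha}|z^\alpha|^2<R^2\}$. We take $R>1$, since otherwise this set is empty. A *strong chaos solution* of (2) is an element $u\in(\mathcal S)_{-1}(L_2(0,T;H^2))$ such that, for some $p,R$ and all $z\in\mathbb K_p(R)$,
$$
\tilde u(t)=\tilde\varphi+\int_0^t\Big(\tilde u_{xx}-\tilde u\tilde u_x+f+\sum_kz_k(M_k\tilde u+g_k)\Big)ds
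\quad\text{in }H^0,\quad 0\le t\le T. \tag{4}
$$
This is [KL, Definition 3.1], with the term $f$, accidentally omitted there, restored. Functions of $t$ are identified with their continuous versions when these exist.

> **Theorem.** Assume (3), let $\varphi\in(\mathcal S)_{-1,-\ell}(H^1)$ for some $\ell>0$, and let $f$ and $\mathbb E\varphi$ be real-valued. Then (2) has exactly one strong chaos solution $u$. For some integer $n>0$,
> $$
> \|u\|^2_{-1,-2n;L_2(0,T;H^2)}+\sup_{0\le t\le T}\|u(t)\|^2_{-1,-2n;H^1}
> \le\Big(\sum_\alpha q^{-n\alpha}\|u_\alpha\|_X\Big)^2<\infty. \tag{5}
> $$

That $f$ and $\mathbb E\varphi$ are real is tacit in [KL], whose proof uses positivity of the Hopf–Cole potential. The convention is necessary even without noise. For $W=1+2e^{2ix-4t}$, the periodic complex Burgers solution $-2W_x/W$ is initially smooth and blows up at $t=\frac14\ln2$.

## 2. Previous results and what is new

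The main theorem of Kaligotla and Lototsky [KL, Theorem 3.3] gives existence, uniqueness and finiteness of the left side of (5). It requires these additional hypotheses:

- $\mathbb E\varphi\in H^2$.
- On the line, $\mathbb E\varphi\in L_1$, and $f=F_x$ with $F$ and $F_x$ bounded and Hölder continuous.
- On the circle, $f=0$.

The theorem above therefore contains theirs. It also covers the forced periodic case, which they left open.

Earlier, Benth, Deck and Potthoff [BDP] treated related equations by solving the $S$-transformed equation. Catalan majorants like those of [KL] are also used by Mikulevicius and Rozovskii [MR] for the Wick Navier–Stokes equations, and by Levajković, Pilipović, Seleši and Žigić [LPSZ] for Wick-polynomial nonlinearities. I know of no published proof of the theorem of [KL] simpler than the original. This account of the literature is from memory.

**The new step** is to treat everything except the mean as small data. For $\alpha\ne0$, the weight $q^{-n\alpha}$ tends to zero as $n\to\infty$. The weights are also multiplicative in $\alpha$, so the weighted $\ell^1$ estimate for the Wick product has a constant independent of $n$. Increasing $n$ thus shrinks the random data without enlarging the nonlinearity, and no recursion has to be solved.

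| Task | In [KL] | Here |
|---|---|---|
| Mean equation on $\mathbb R$ | Hopf–Cole, Schauder theory, Feynman–Kac | Picard lemma and an energy estimate |
| Mean equation on $S^1$ | A cited global regularity theorem | The same argument |
| Linearized equation | Variational theory in normal triples | The same Picard lemma |
| Convergence of the expansion | Multivariate generating function, Catalan numbers, multinomial inequality | The scalar inequality (13) |

**Credit.** The triangular system for the coefficients is the one in [KL]; it is rederived below. Section 3 uses classical techniques, including Bielecki's exponentially weighted norm. The induction in Step 2 is the usual small-data argument for quadratic equations, familiar from Fujita and Kato's work on Navier–Stokes. The principle that Wick-analytic operations are governed by a neighborhood of the mean appears in [KLS].

The proof uses no result from these papers. Its tools are Plancherel's theorem, the inequality $\sup|v|\le\kappa\|v\|_1$ with $\kappa=\kappa(G)$, Gronwall's inequality and the contraction principle.

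## 3. Deterministic preliminaries

All evolution equations are understood in time-integrated form in $H^0$. The Sobolev inequality just stated and the Cauchy–Schwarz inequality give
$$
\|vw_x\|_0\le\kappa\|v\|_1\|w\|_1,\qquad \|v\|_1^2\le\|v\|_0\|v\|_2. \tag{6}
$$
By (6) and (3),
$$
\|vw_x\|_Y\le\kappa\|v\|_X\|w\|_X,\qquad \|M_kv\|_Y\le q_k^r\|v\|_X,\qquad \|g_k\|_Y\le q_k^r. \tag{7}
$$

**The heat equation.** For $\psi\in H^1$ and $h\in Y$, the problem $v_t=v_{xx}+h$, $v(0)=\psi$, has exactly one solution in $L_2(0,T;H^2)$. This solution belongs to $X$ and satisfies
$$
\|v(t)\|_1^2+\int_0^t\|v\|_2^2\,ds\le e^{2T}\Big(\|\psi\|_1^2+\int_0^t\|h\|_0^2\,ds\Big). \tag{8}
$$
Indeed, the Fourier transform (Fourier series on $S^1$) turns the problem into the ordinary differential equations $\hat v_t=-y^2\hat v+\hat h$, $\hat v(0)=\hat\psi$. With $m=1+y^2$, their unique solutions satisfy
$$
\partial_t\big(m|\hat v|^2\big)+m^2|\hat v|^2\le2m|\hat v|^2+|\hat h|^2 .
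$$
Multiply by $e^{-2t}$ and integrate in $t$ and then in $y$ to get (8). The first integration also shows that $\sup_t m|\hat v|^2$ is integrable in $y$. Hence $v\in C([0,T];H^1)$ by dominated convergence.

**Lemma 1.** *Let $B:[0,T]\times H^1\to H^0$ be continuous, with $\|B(t,v)-B(t,w)\|_0\le L\|v-w\|_1$. For $\psi\in H^1$ and $h\in Y$, the problem*
$$
v_t=v_{xx}+B(t,v)+h,\qquad v(0)=\psi,
$$
*has exactly one solution $v\in X$. If this solution satisfies $\|B(t,v(t))\|_0\le\mu(t)\|v(t)\|_1$ with $\int_0^T\mu^2dt\le A$, then*
$$
\|v\|_X\le K\big(\|\psi\|_1+\|h\|_Y\big), \tag{9}
$$
*where $K>0$ depends only on $T$ and $A$.*

*Proof.* For $w\in C([0,T];H^1)$, let $\Gamma w\in X$ solve the heat equation with initial value $\psi$ and forcing $B(t,w)+h$. By (8),
$$
\|\Gamma w(t)-\Gamma w'(t)\|_1^2\le e^{2T}L^2\int_0^t\|w-w'\|_1^2\,ds.
$$
So $\Gamma$ is a contraction in the norm $\sup_te^{-\lambda t}\|w(t)\|_1$ when $2\lambda>e^{2T}L^2$. Its fixed point is the unique solution.

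Let $E(t)$ be the left side of (8) for this solution. Then
$$
E(t)\le e^{2T}\Big(\|\psi\|_1^2+2\|h\|_Y^2+2\int_0^t\mu^2E\,ds\Big),
$$
and Gronwall's inequality gives (9). ∎

**Lemma 2.** *For real $\psi\in H^1$ and real $f\in Y$, the problem $U_t=U_{xx}-UU_x+f$, $U(0)=\psi$, has exactly one solution in $X$.*

*Proof.* Let $Pv=v/\max(1,\|v\|_1/\rho)$. This is the nearest-point projection onto the ball of radius $\rho$ in the Hilbert space $H^1$, so it is $1$-Lipschitz. By (6), Lemma 1 applies to $B(v)=-(Pv)(Pv)_x$ with $L=2\kappa\rho$. It gives $U\in X$ with $U(0)=\psi$ and
$$
U_t=U_{xx}-\theta(t)UU_x+f,\qquad \theta(t)=\max(1,\|U(t)\|_1/\rho)^{-2}\le1 .
$$
The function $U$ is real, because the iterates $\Gamma^j0$ are real.

Multiply the equation by $2U$ and integrate over $G$. Since $\int_GU^2U_x\,dx=0$, we get $\frac d{dt}\|U\|_0^2+2\|U_x\|_0^2=2\int_GfU\,dx$, and hence
$$
\frac d{dt}\|U\|_0^2+\|U\|_1^2\le2\|U\|_0^2+\|f\|_0^2 .
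$$
Therefore $\int_0^T\|U\|_1^2\,dt\le e^{2T}(\|\psi\|_0^2+\|f\|_Y^2)$. Now (9), with $\mu(t)=\kappa\|U(t)\|_1$, bounds $\|U\|_X$ independently of $\rho$. For $\rho$ larger than this bound, $\theta\equiv1$. This proves existence.

Any two solutions in $X$, real or complex, solve the same truncated problem when $\rho$ is large. They coincide by Lemma 1. ∎

## 4. Proof of the theorem

Put $f_0=f$, $f_{e_k}=g_k$, and $f_\alpha=0$ for $|\alpha|>1$. Consider the system
$$
\partial_tu_\alpha=\partial_x^2u_\alpha-\sum_{\beta+\gamma=\alpha}u_\beta\,\partial_xu_\gamma+\sum_{k:\,\alpha_k>0}M_ku_{\alpha-e_k}+f_\alpha,
\qquad u_\alpha(0)=\varphi_\alpha. \tag{10}
$$
It arises from (4) by comparing coefficients of $z^\alpha$. Steps 3 and 4 justify this passage in both directions.

### Step 1. The system has exactly one solution with every $u_\alpha\in X$

For $\alpha=0$, (10) is the deterministic Burgers equation. Lemma 2 gives its unique solution $u_0=U$.

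For $\alpha\ne0$, the equation reads $\partial_tu_\alpha=\partial_x^2u_\alpha-(Uu_\alpha)_x+h_\alpha$, where
$$
h_\alpha=f_\alpha+\sum_{k:\,\alpha_k>0}M_ku_{\alpha-e_k}-\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}u_\beta\,\partial_xu_\gamma .
$$
These sums are finite and involve only coefficients of order less than $|\alpha|$. If those coefficients lie in $X$, then $h_\alpha\in Y$ by (7).

By (6), Lemma 1 applies to $B(t,v)=-(U(t)v)_x$ with $L=\mu=2\kappa\|U\|_X$. Induction on $|\alpha|$ therefore determines each $u_\alpha\in X$ uniquely. By (9) and (7), for $\alpha\neq0$,
$$
\|u_\alpha\|_X\le K\Big(\|\varphi_\alpha\|_1+\|f_\alpha\|_Y+\sum_{k:\,\alpha_k>0}q_k^r\|u_{\alpha-e_k}\|_X+\kappa\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}\|u_\beta\|_X\|u_\gamma\|_X\Big), \tag{11}
$$
with $K$ independent of $\alpha$.

### Step 2. Summing the estimates

Define
$$
\varepsilon_n=\sum_{\alpha\ne0}q^{-n\alpha}\|\varphi_\alpha\|_1+\sum_kq_k^{r-n}.
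$$
Since $\|\varphi_\alpha\|_1\le\|\varphi\|_{-1,-\ell;H^1}\,q^{\ell\alpha/2}$, this is finite for large $n$ by (1). Every term decreases to zero as $n\to\infty$, because $\alpha=0$ is excluded. Dominated convergence gives
$$
\varepsilon_n\to0. \tag{12}
$$

Let
$$
s_N=\sum_{1\le|\alpha|\le N}q^{-n\alpha}\|u_\alpha\|_X\in[0,\infty],\qquad s_0=0 .
$$
Multiply (11) by $q^{-n\alpha}$ and sum over $1\le|\alpha|\le N+1$. All terms are nonnegative, so they may be rearranged. Only coefficients of $u$ of order at most $N$ occur on the right. Using $q^{-n(\beta+\gamma)}=q^{-n\beta}q^{-n\gamma}$, we find that, inside the bracket:

- the terms with $\varphi_\alpha$ and $f_\alpha$ contribute at most $\varepsilon_n$;
- the linear terms contribute at most $\big(\sum_kq_k^{r-n}\big)(\|U\|_X+s_N)$;
- the quadratic terms contribute at most $\kappa s_N^2$.

Thus
$$
\boxed{\,s_{N+1}\le K\varepsilon_n\big(1+\|U\|_X+s_N\big)+K\kappa\,s_N^2\,.} \tag{13}
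$$

Put $\delta=1/(2K\kappa)$, which does not depend on $n$. By (12), we can fix an integer $n\ge\ell$ with $K\varepsilon_n(1+\|U\|_X+\delta)\le\delta/2$. Then $s_N\le\delta$ implies $s_{N+1}\le\delta/2+\delta/2=\delta$. So $s_N\le\delta$ for all $N$, and
$$
\sum_\alpha q^{-n\alpha}\|u_\alpha\|_X\le\|U\|_X+\delta. \tag{14}
$$

Set $u=\sum_\alpha u_\alpha\mathbf H_\alpha$. The left side of (5) is at most $\sum_\alpha q^{-2n\alpha}\|u_\alpha\|_X^2$, which is at most the square of the sum in (14). This proves (5).

### Step 3. Existence

Let $z\in\mathbb K_{2n}(2)$. Then $|z^\alpha|\le2q^{-n\alpha}$ for all $\alpha$. By (14) and $\varepsilon_n<\infty$, the series $\tilde u(z)$ converges absolutely in $X$, and $\tilde\varphi(z)$ converges absolutely in $H^1$. By (7), the series
$$
\sum_{\beta,\gamma}z^{\beta+\gamma}u_\beta\,\partial_xu_\gamma,\qquad
\sum_{k,\beta}z_kz^\beta M_ku_\beta,\qquad
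\sum_kz_kg_k
$$
converge absolutely in $Y$. The first two have sums $\tilde u\tilde u_x$ and $\sum_kz_kM_k\tilde u$.

We may therefore multiply the integrated form of (10) by $z^\alpha$ and sum over $\alpha$. The result is (4), for every $t\in[0,T]$. So $u$ is a strong chaos solution.

### Step 4. Uniqueness

Let $w=\sum_\alpha w_\alpha\mathbf H_\alpha$ be any strong chaos solution. Then $\|w_\alpha\|_{L_2(0,T;H^2)}\le Cq^{j\alpha}$ for some $C$ and $j$.

Fix $d$ and take $z=(z_1,\dots,z_d,0,0,\dots)$. All sufficiently small such $z$ lie in the set $\mathbb K_p(R)$ on which $w$ satisfies (4), because $R>1$ and
$$
\sum_\alpha q^{p\alpha}|z^\alpha|^2=\prod_{k\le d}(1-q_k^p|z_k|^2)^{-1}\to1\qquad(z\to0).
$$
For small $z$, the series $\tilde w(z)$ converges absolutely in $L_2(0,T;H^2)$. By (6), the product series for $\tilde w\tilde w_x$ converges absolutely in $L_1(0,T;H^0)$. Both sides of (4) are thus convergent $Y$-valued power series in $z_1,\dots,z_d$, and their coefficients agree. Since $d$ is arbitrary, the family $(w_\alpha)$ satisfies (10).

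It remains to check that $w_\alpha\in X$. The right side of (10) lies in $L_1(0,T;H^0)$, so every $w_\alpha$ lies in $C([0,T];H^0)$. The second inequality in (6) then gives $w_\alpha\in L_4(0,T;H^1)$. The first gives $w_\beta\,\partial_xw_\gamma\in Y$ for all $\beta,\gamma$.

Hence $w_\alpha\in L_2(0,T;H^2)$ solves the heat equation with initial value in $H^1$ and forcing in $Y$. By Section 3, it belongs to $X$. Step 1 now gives $w_\alpha=u_\alpha$ for all $\alpha$, so $w=u$. ∎

## References

[BDP] F. E. Benth, T. Deck, J. Potthoff, *A white noise approach to a class of non-linear stochastic heat equations*, J. Funct. Anal. 146 (1997).

[KL] S. Kaligotla, S. V. Lototsky, *Wick product in the stochastic Burgers equation: a curse or a cure?*, arXiv, July 2010. Theorem numbers refer to this version.

[KLS] Yu. G. Kondratiev, P. Leukert, L. Streit, *Wick calculus in Gaussian analysis*, Acta Appl. Math. 44 (1996).

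[LPSZ] T. Levajković, S. Pilipović, D. Seleši, M. Žigić, *Stochastic evolution equations with Wick-polynomial nonlinearities*, Electron. J. Probab. 23 (2018).

[MR] R. Mikulevicius, B. L. Rozovskii, *On unbiased stochastic Navier–Stokes equations*, Probab. Theory Related Fields 154 (2012).
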